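# A short proof of the dichotomy for out-degree reducing partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bang-Jensen, Bessy, Havet and Yeo proved that partitioning a digraph into $p\ge2$ parts so as to reduce its maximum out-degree by $k$ is polynomial for $p\ge 2k$ and NP-complete otherwise. We give a simpler proof. Each of its two hardness reductions replaces every edge of a graph or hypergraph by one small gadget. One further lemma gives hardness for strong out-regular digraphs throughout the hard range. We also reprove their classification of 2-partitions with prescribed out-degree bounds, using one reduction instead of three.

## 1. Results and previous work

Digraphs are finite and have no loops or parallel arcs; 2-cycles are allowed. Cliques and proper colourings refer to the underlying graph. A *sink* is a vertex of out-degree 0. A strong component is *terminal* if no arc leaves it.

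We view a $p$-partition as a colouring with colours $1,\dots,p$. Write $m(v)$ for the number of out-neighbours of $v$ that have the same colour as $v$. For fixed $k$ and $p$, consider two problems on an input digraph $D$.

- $\mathrm{Max}(k,p)$: is there a $p$-colouring with $m(v)\le\max\{0,\Delta^+(D)-k\}$ for all $v$?
- $\mathrm{All}(k,p)$: is there a $p$-colouring with $m(v)\le\max\{0,d^+(v)-k\}$ for all $v$?

Both are trivial if $k=0$ or $p=1$. The main theorem is the following.

**Theorem 1.** *Fix $k\ge1$ and $p\ge2$.*

*(i) If $p\ge2k$, both problems can be decided in polynomial time, and a solution can be found in polynomial time when one exists.*

*(ii) If $p<2k$, both problems are NP-complete.*

*(iii) In case (ii), they remain NP-complete on strong $r$-out-regular digraphs, where $r=k+1$ if $p=2$ and $r=k$ if $p\ge3$.*

An *$(a,b)$-colouring* is a 2-colouring with $m(v)\le a$ for vertices of colour 1 and $m(v)\le b$ for vertices of colour 2.

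**Theorem 2.** *Fix integers $0\le a\le b$ and $r\ge0$. If $b\ge1$ and $r\ge\max\{a+2,b+1\}$, then $(a,b)$-colourability is NP-complete on strong $r$-out-regular digraphs. Otherwise it is polynomial on digraphs with $\Delta^+\le r$.*

### Previous work

Both theorems are due to Bang-Jensen, Bessy, Havet and Yeo [2], except that they prove Theorem 1(iii) only for $p=2$. I know of no other proof of either theorem as a whole.

The case $(a,b,r)=(1,1,3)$ shows that it is NP-complete to decide whether there is a *majority 2-colouring*, that is, one with $m(v)\le d^+(v)/2$ for all $v$. This corollary has other proofs. Kun, Powers and Reyzin [7] proved it with unbounded out-degrees, under the name of stable colouring. Anastos, Lamaison, Steiner and Szabó [1] proved it by a reduction from hypergraph 2-colouring. That source problem is also used in [2] and here.

### What is new

The main simplification is in the hardness proofs. In our reductions the vertices of the source instance become sinks. Any number of gadgets can then share a vertex without raising its out-degree. This removes the need to copy vertices and to force the copies to agree.

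| Step | In [2] | Here |
|---|---|---|
| Hardness for $3\le p<2k$ | A chain of equality gadgets for each vertex, with a special orientation when $p=2k-1$ | One tournament per edge |
| Hardness for $p=2$ | A copy of each variable for each occurrence, equality gadgets, clause gadgets and connectors | Four new vertices per hyperedge |
| Strong out-regular inputs | Two connector lemmas, and a separate construction in each of three reductions | One lemma, which also covers $p\ge3$ |
| Hardness in Theorem 2 | Three reductions | One reduction |

The algorithms use the ideas of [2]. We treat all $p\ge\max\{3,2k\}$ together, with an arc exchange in place of their three-case induction. The short argument for $(k,p)=(1,2)$ is unchanged; [2] traces it to Seymour [11].

### Results used without proof

We use only the following classical results, of the same kind as those used in [2].

- Satisfiability and graph $p$-colourability, for each fixed $p\ge3$, are NP-complete [6]. So is deciding whether a 3-uniform hypergraph has a 2-colouring with no monochromatic edge [8].
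- **Brooks' theorem** [3, 9]. For $p\ge3$, a graph with maximum degree at most $p$ and no $K_{p+1}$ has a proper $p$-colouring, which can be found in polynomial time.
- **The even cycle algorithm** [10]. One can decide in polynomial time whether a digraph has an even directed cycle. One can therefore find such a cycle, by deleting arcs for as long as one survives.

The last result cannot be avoided. As we show below, $\mathrm{All}(1,2)$ on non-trivial strong digraphs is exactly the even cycle problem.

## 2. The dichotomy

This section proves Theorem 1(i) and (ii). Both problems are clearly in NP.

First, Max reduces to All. Give each vertex $v$ of $D$ exactly $\Delta^+(D)-d^+(v)$ new private sinks as out-neighbours. These can be coloured differently from $v$, so the answer to Max does not change. Every out-degree is now $0$ or $\Delta^+(D)$, so the two problems coincide. It therefore suffices to prove hardness for Max and to give algorithms for All.

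### 2.1. Hardness for $3\le p\le 2k-1$

Let $T$ be a tournament on $p$ vertices with out-degrees at most $k-1$. For example, take any $p$ vertices of the tournament on $\mathbb Z_{2k-1}$ in which $i$ dominates $i+1,\dots,i+k-1$.

Given a graph $G$, replace each edge $xy$ by a new copy of $T$, in which one vertex $t$ dominates $x$ and all the others dominate $y$. The resulting digraph $D$ has $\Delta^+\le k$, so $\mathrm{Max}(k,p)$ asks for a proper $p$-colouring of $D$.

In such a colouring, the copy of $T$ uses every colour, and only $t$ can have the colour of $y$. Hence $x$ and $y$ have different colours. Conversely, if $x$ and $y$ have different colours, give $t$ the colour of $y$ and give the rest of the copy the other $p-1$ colours. Thus $D$ is properly $p$-colourable if and only if $G$ is. ∎

### 2.2. Hardness for $p=2$ and $k\ge2$

Given a 3-uniform hypergraph, replace each edge $\{x_1,x_2,x_3\}$ by four new vertices $s,t_1,t_2,t_3$ and the arcs
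$$s\to x_i,\qquad t_i\to x_i,\qquad t_i\to s,\qquad t_i\to t_{i+1}\qquad(i\in\mathbb Z_3).$$
We claim that a 2-colouring of $x_1,x_2,x_3$ extends to a $(1,1)$-colouring of this gadget if and only if it is not monochromatic.

Suppose the $x_i$ all have one colour. Then $s$ must have the other. So each $t_i$ agrees with one of $x_i$ and $s$, and must differ from $t_{i+1}$. This is impossible on a triangle.

Otherwise, by symmetry, $x_1,x_2,x_3$ have colours $1,1,2$. Give $s$ colour 2 and give $t_1,t_2,t_3$ colours $1,2,1$. Each of the four new vertices has $m=1$, which proves the claim.

Hence the resulting digraph is $(1,1)$-colourable if and only if the hypergraph is 2-colourable. Its out-degrees are at most $3\le k+1$. Add a disjoint star with $k+1$ arcs leaving its centre. Then $\Delta^+=k+1$, so $\mathrm{Max}(k,2)$ asks exactly for a $(1,1)$-colouring. ∎

### 2.3. The algorithm for $p\ge\max\{3,2k\}$

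If $p=2k$ and some terminal strong component of $D$ is a $k$-regular tournament, then $\mathrm{All}(k,p)$ has no solution, because the $2k+1$ vertices of that component need distinct colours. In every other case we construct a solution.

Keep $\min\{k,d^+(v)\}$ arcs out of each vertex $v$, and call the resulting spanning subdigraph $H$. Any proper $p$-colouring of $H$ is a solution.

*Removing cliques.* Suppose $H$ has a clique $Q$ on $p+1$ vertices. It spans at least $p(p+1)/2$ arcs and at most $k(p+1)$. Hence $p=2k$, no arc of $H$ leaves $Q$, and $Q$ induces a $k$-regular tournament in $H$. This tournament is Eulerian, so it is strong. By our assumption on $D$, some $v\in Q$ has an out-arc $vw$ of $D$ that is not in $H$.

Since $k\ge2$, the vertex $v$ has two out-neighbours $x,y$ in this tournament, say with $x\to y$. Replace $vy$ by $vw$ in $H$. Now $Q$ is not a clique, but it is still strong, because of the path $v\to x\to y$. A new $(p+1)$-clique would contain $v$ and, as above, have no arc leaving it. It would therefore contain $Q$, which is impossible. So the exchange reduces the number of $(p+1)$-cliques. Repeating it removes them all in polynomial time.

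*Colouring.* Repeatedly delete from $H$ a vertex with fewer than $p$ neighbours. If anything remains, its underlying graph has minimum degree at least $p$ and average degree at most $2k\le p$. It is therefore $p$-regular, and Brooks' theorem colours it. Restore the deleted vertices in reverse order and colour them greedily. ∎

### 2.4. The algorithm for $k=1$ and $p=2$

Here every non-sink needs an out-neighbour of the other colour. We show that this is possible if and only if every terminal strong component is a single sink or contains an even directed cycle.

Given a solution, follow bichromatic arcs inside a non-trivial terminal component until a vertex repeats. This gives an even directed cycle.

Conversely, colour the sinks arbitrarily, and colour one even cycle alternately in each non-trivial terminal component. Every vertex can reach a coloured vertex. So, while uncoloured vertices remain, one of them has a coloured out-neighbour, and we give it the opposite colour. With the even cycle algorithm, all of this takes polynomial time. ∎

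This completes the proof of the dichotomy.

## 3. Strong out-regular inputs

**Lemma 3.** *Fix $r\ge2$. Let $D$ be a non-empty digraph with $\Delta^+(D)\le r$ in which every vertex can reach a sink. In polynomial time one can construct a strong $r$-out-regular digraph $D'\supseteq D$ with the following property. Every proper $p$-colouring of $D$ with $p\ge3$, and every $(a,b)$-colouring of $D$ with $b\ge1$, extends to a colouring of $D'$ of the same kind.*

Such colourings also restrict from $D'$ to $D$, so the two digraphs are equivalent instances.

*Proof.* Let $V(D)=\{v_1,\dots,v_n\}$. Add a new directed cycle $g_1h_1g_2h_2\cdots g_nh_ng_1$. Add a directed path of length two from each $g_i$ to $v_i$, and one from each sink of $D$ to $g_1$, each with its own new middle vertex. The result is strong and has $\Delta^+\le r$.

For each vertex $v$ of this digraph with out-degree $d<r$, take a new copy of $K_{r,r}$ with all its edges directed both ways. Identify one vertex of the copy with $v$, and delete $d$ of the copy's $r$ arcs out of $v$. The copy stays strong: it is strong without $v$, and $v$ keeps an in-arc and an out-arc in it. The resulting digraph $D'$ is therefore strong and $r$-out-regular.

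To extend a colouring, give every $g_i$ colour 2 and every $h_i$ colour 1. Give each middle vertex a colour different from that of its neighbour in $D$, and also different from 2 if there are at least three colours. Extend the colouring properly over each copy of $K_{r,r}$.

With at least three colours, no new arc is monochromatic. With two colours, a new monochromatic arc must join a middle vertex and some $g_i$, so its ends have colour 2. The tails of these arcs are distinct new vertices, each of which has $m=1\le b$. ∎

*Proof of Theorem 1(iii).* In the digraphs of §2.1 and §2.2, every vertex is a sink or dominates a sink. Apply Lemma 3 with $r=k$ and $r=k+1$ respectively. On the resulting digraphs, both Max and All ask for a proper $p$-colouring in the first case, and for a $(1,1)$-colouring in the second. ∎

Taking $k=p=2$ also shows that majority 2-colourability is NP-complete on strong 3-out-regular digraphs, as in [2].

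## 4. Proof of Theorem 2

If $b=0$, the problem is bipartiteness. If $\Delta^+\le b$, give every vertex colour 2. If $a=b$ and $\Delta^+=b+1$, the problem is $\mathrm{Max}(1,2)$. These observations cover all the polynomial cases.

Now let $b\ge1$. By Lemma 3, it suffices to prove hardness for digraphs with $\Delta^+\le\max\{a+2,b+1\}$ in which every vertex can reach a sink.

### Fixing colours

We use a construction of DeVos, McDonald, Mohar and Scheide [5, Appendix], which reproves a result of Thomassen [12]. Take the complete $b$-ary out-tree of depth $2b$. Add arcs from each leaf to its $b$ ancestors at depths $0,2,\dots,2b-2$. Call this $b$-out-regular digraph $F$.

In every 2-colouring of $F$, some vertex is *full*, meaning that it agrees with all $b$ of its out-neighbours in $F$. Otherwise we could walk from the root to a leaf along bichromatic arcs, and that leaf would be full.

Take vertices $u_0,\dots,u_b$ and $w_0,\dots,w_b$, and copies $F_0,\dots,F_b$ of $F$. For each $i$, add arcs as follows.

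- Every vertex of $F_i$ dominates $u_i$. If $a=b$ and $i\neq0$, it also dominates $u_0$.
- The vertex $u_i$ dominates $w_i$ and exactly $a$ of the other vertices $u_j$.

Call this digraph $C$. Giving every $u_i$ colour 1 and all other vertices colour 2 is an $(a,b)$-colouring of $C$. We call it the *standard* colouring.

Consider any $(a,b)$-colouring of $C$. If $a<b$, a full vertex of $F_i$ must have colour 2, so $u_i$ has colour 1. If $a=b$, both $u_i$ and $u_0$ differ from a full vertex of $F_i$. In that case all the $u_i$ agree, and by exchanging the colours we may assume they have colour 1. In both cases $u_i$ already has $a$ out-neighbours $u_j$ of colour 1, so $w_i$ has colour 2.

### The reduction

A NOR gate is true exactly when all its inputs are false. Consider formulas, that is, rooted trees of gates with variables at the leaves, made of NOR gates with one or two distinct inputs. It is NP-hard to decide whether such a formula can be made false. Indeed, negate a satisfiability instance and rewrite it using
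$$\neg f=\mathrm{NOR}(f),\qquad f\vee g=\neg\,\mathrm{NOR}(f,g),\qquad f\wedge g=\mathrm{NOR}(\neg f,\neg g).$$

Given such a formula, add to $C$ one vertex for each variable and one for each gate, using $w_0$ as the root gate. Each gate dominates its inputs. Call a gate *even* or *odd* according to its depth in the formula, the root having depth 0. Add the following arcs.

- Each even gate dominates enough of $w_1,\dots,w_b$ to have out-degree exactly $b+1$.
- Each odd gate dominates $u_1,\dots,u_a$.

All out-degrees are at most $\max\{a+2,b+1\}$. Every vertex can reach a variable or one of $w_1,\dots,w_b$, and these are sinks.

Suppose an assignment makes the formula false. Give true variables and gates colour 1, give false ones colour 2, and use the standard colouring on $C$. These rules agree at $w_0$. A true gate has no true input, so it has $m\le a$. A false gate has a true input, so it has $m\le b$ if it is even, and $m\le1\le b$ if it is odd. Hence this is an $(a,b)$-colouring.

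Conversely, take an $(a,b)$-colouring. As shown above, we may assume that all $u_i$ have colour 1 and all $w_i$ have colour 2. Declare a variable true if it has colour 1, and false otherwise. The bounds on $m$ give two facts.

- An even gate of colour 2 has an input of colour 1.
- An odd gate of colour 1 has only inputs of colour 2.

By induction from the leaves, every even gate of colour 2 evaluates to false, and every odd gate of colour 1 evaluates to true. The root $w_0$ is even and has colour 2, so the formula is false. ∎

## References

1. M. Anastos, A. Lamaison, R. Steiner and T. Szabó, Majority colorings of sparse digraphs, arXiv:1911.01954 (2019), Section 5.
2. J. Bang-Jensen, S. Bessy, F. Havet and A. Yeo, Out-degree reducing partitions of digraphs, *Theoret. Comput. Sci.* 719 (2018), 64–72. Comparisons are with the version arXiv:1707.09349.
3. R. L. Brooks, On colouring the nodes of a network, *Proc. Cambridge Philos. Soc.* 37 (1941), 194–197.
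4. V. Chvátal, On the computational complexity of finding a kernel, Report CRM-300, Université de Montréal, 1973.
5. M. DeVos, J. McDonald, B. Mohar and D. Scheide, Immersing complete digraphs, arXiv:1109.3741 (2011).
6. M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
7. J. Kun, B. Powers and L. Reyzin, Anti-coordination games and stable graph colorings, arXiv:1308.3258 (2013).
8. L. Lovász, Coverings and colorings of hypergraphs, *Proc. 4th Southeastern Conf. on Combinatorics, Graph Theory and Computing* (1973), 3–12.
9. L. Lovász, Three short proofs in graph theory, *J. Combin. Theory Ser. B* 19 (1975), 269–271.
10. N. Robertson, P. D. Seymour and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, *Ann. of Math.* 150 (1999), 929–975.
11. P. D. Seymour, On the two-colouring of hypergraphs, *Quart. J. Math. Oxford* 25 (1974), 303–312.
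12. C. Thomassen, Even cycles in directed graphs, *European J. Combin.* 6 (1985), 85–89.

**Credit for the gadgets.** Forcing equal colours with $K_{p+1}$ minus an edge (§2.1) is classical and is also used in [2]. A directed triangle that becomes colourable only when a constraint holds (§2.2) appears in Chvátal's reduction for kernels [4] and in [7]. The padding by complete bipartite digraphs in Lemma 3 is adapted from the connectors of [2].
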